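\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\wf}{\widetilde{f}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Ahlfors' criterion for lifts of harmonic mappings]{Ahlfors' Univalence Criterion and Quasiconformal Extension for Lifts of Harmonic Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30C55; Secondary 30C65, 31A05, 53A10}
\keywords{Harmonic mapping, Schwarzian derivative, minimal surface, quasiconformal extension}

\begin{document}

\begin{abstract}
The univalence criterion of Chuaqui, Duren and Osgood for Weierstrass--Enneper lifts, and its later extension to conformal metrics, are shown to be the real case of a criterion with a complex auxiliary function. The curvature term acquires the coefficient $\frac12(\cos\beta+\sec\beta)$, where $\beta$ is an angle of rotation, and this coefficient is best possible at every angle. The conclusion of the original theorem is also strengthened: for every Nehari function except $(1-x^2)^{-2}$, every nonextremal lift extends to a quasiconformal mapping of space. The proofs rest on a single Riccati identity.
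\end{abstract}

\maketitle

\section{Introduction}

The Schwarzian derivative $\Sc f=(f''/f')'-\frac12(f''/f')^2$ measures how far a locally univalent analytic function is from being a M\"obius transformation. Nehari \cite{Ne} proved that the bound $|\Sc f(z)|\le 2p(|z|)$ forces $f$ to be univalent in the unit disk $\D$ whenever $p$ is a \emph{Nehari function}. This means that $p$ is positive, even and continuous on $(-1,1)$, that $(1-x^2)^2p(x)$ does not increase on $[0,1)$, and that nontrivial solutions of $u''+pu=0$ vanish at most once.

Osgood and Stowe \cite{OS} found a criterion of this kind relative to a conformal metric $e^\rho|dz|$. Earlier, Ahlfors \cite{Ah} had obtained univalence from the inequality
\begin{equation}\label{eq:ahlfors}
|\Sc f-2(v_z-v^2)|\le 2k\,|v_{\bar z}|\,,\qquad k<1\,,
\end{equation}
where $v$ is a complex-valued auxiliary function, subject to conditions of nondegeneracy and boundary growth. A metric corresponds to the special choice $v=\rho_z$, for which $v_{\bar z}$ is real. The criteria that come from metrics have been carried over to minimal surfaces. Our purpose is to do this for complex $v_{\bar z}$, and to determine exactly how large a curvature term is then required.

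Throughout, $f=h+\overline g$ is a harmonic mapping of a simply connected domain $\Omega$ such that $e^\sigma=|h'|+|g'|$ has no zeros and $g'/h'$ is the square of a meromorphic function. Its Weierstrass--Enneper lift $\wf:\Omega\to\R^3$ is a conformal harmonic immersion, with metric $e^\sigma|dz|$ and Gauss curvature $K=-e^{-2\sigma}\Delta\sigma$. Up to a vertical translation, every nonplanar conformal harmonic immersion of $\Omega$ is such a lift. The Schwarzian of $f$, introduced in \cite{CDO1}, is
\[
\Sc f=2(\sigma_{zz}-\sigma_z^2)\,.
\]
The main theorem of Chuaqui, Duren and Osgood \cite{CDO2} reads as follows.

\begin{thma}
If $|\Sc f|+e^{2\sigma}|K|\le 2p(|z|)$ in $\D$ for a Nehari function $p$, then $\wf$ is univalent.
\end{thma}

Stowe \cite{St} subsequently proved a criterion for conformal immersions of Riemannian manifolds. Its form for minimal disks, given by Chuaqui \cite[Theorem 4.1]{Ch}, is the most general criterion in terms of $\Sc f$ and $K$ known to us.

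\begin{thmb}
Suppose that any two points of $\D$ are joined by a geodesic of the metric $e^\rho|dz|$ of length less than $D\le\infty$. Then $\wf$ is univalent if
\[
|\Sc f-2(\rho_{zz}-\rho_z^2)|+e^{2\sigma}|K|\le 2\rho_{z\bar z}+2\pi^2e^{2\rho}/D^2\,.
\]
\end{thmb}

We replace the metric by three functions on $\Omega$: a complex function $v$ of class $C^1$, a real function $\beta$ of class $C^2$ with $|\beta|<\pi/2$, and a continuous real function $P$. A \emph{geodesic} will be a nonconstant solution $z(t)$ of
\begin{equation}\label{eq:geo}
\ddot z+2v(z)\dot z^2=i\dot\beta\,\dot z\,,
\end{equation}
where a dot denotes differentiation along the curve. The triple $(v,\beta,P)$ is \emph{admissible} if any two distinct points of $\Omega$ are joined by a compact geodesic arc on which the equation
\begin{equation}\label{eq:SL}
\frac{d}{dt}\bigl(\dot u\cos\beta\bigr)+P|\dot z|^2u=0
\end{equation}
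has a positive solution. For $P=0$ this asks only that the points can be joined, and Lemma \ref{lem:join} gives a simple test for that. Put
\[
\Lambda(\beta)=\tfrac12(\cos\beta+\sec\beta)\,.
\]

\begin{thm}\label{thm:main}
Let $(v,\beta,P)$ be admissible in $\Omega$, and suppose that
\begin{equation}\label{eq:main}
|\Sc f-2(v_z-v^2)|+\Lambda(\beta)\,e^{2\sigma}|K|\le 2\re\{e^{-i\beta}v_{\bar z}\}+2P\,.
\end{equation}
Then $\wf$ is univalent in $\Omega$.
\end{thm}

Theorems A and B are both contained in the case $\beta=0$. When $P=0$ and $\beta=\arg v_{\bar z}$, the right-hand side is the quantity $2|v_{\bar z}|$ of \eqref{eq:ahlfors}. In particular, the two classical criteria with a complex parameter \cite{Ah} now extend to minimal surfaces.

\begin{cor}\label{cor}
Let $c$ be a complex number with $\re c>0$. Each of the following conditions implies that $\wf$ is univalent in $\D$:
\begin{gather}
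\left|\Sc f-\frac{2c(1-c)\bar z^2}{(1-|z|^2)^2}\right|+\Lambda(\arg c)\,e^{2\sigma}|K|\le\frac{2|c|}{(1-|z|^2)^2}\,,\label{eq:c1}\\
\bigl|2(1-|z|^2)z\sigma_z+(c-1)|z|^2\bigr|+\frac{(1-|z|^2)^2}{4\re c}\,e^{2\sigma}|K|\le1\,.\label{eq:c2}
\end{gather}
\end{cor}

Condition \eqref{eq:c1} was obtained in \cite{Ch} for real $c$, with the observation that Ahlfors allows complex values. For $c=1$ and analytic $f$, condition \eqref{eq:c2} is Becker's criterion \cite{Be}.

Theorems A and B suggest that $\Lambda$ could be replaced by $1$. In fact it cannot be lowered at all.

\begin{thm}\label{thm:sharp}
Let $\lambda$ be a continuous even function on $(-\pi/2,\pi/2)$. Theorem \ref{thm:main} holds with $\lambda$ in place of $\Lambda$ if and only if $\lambda\ge\Lambda$ everywhere. If $\lambda(b)<\Lambda(b)$ for some $b\ge0$, there is a counterexample with $\Omega=\D$, $P=0$ and $|\beta|\le b$.
\end{thm}

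Thus no constant coefficient will do, and no continuous even coefficient extends the criterion to $|\beta|=\pi/2$. It also follows that the inequalities \eqref{eq:main} cannot in general be reduced to Theorem B by the triangle inequality, since such a reduction would give the coefficient $1$. Theorem \ref{thm:sharp} concerns the criterion as a whole. It makes no claim about an individual triple, such as the one behind \eqref{eq:c1}.

The same method strengthens the conclusion of Theorem A. It was shown in \cite{CDO2} that the lift in that theorem has a spherically continuous extension to $\overline\D$. The mapping is called \emph{extremal} if the extension identifies two points of $\partial\D$. In that event equality holds in the criterion along a curve, and the surface lies in a plane or a catenoid \cite[Theorem 3 and Corollary 1]{CDO2}. We regard $\D$ as a subset of $\overline{\R^3}=\R^3\cup\{\infty\}$.

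\begin{thm}\label{thm:qc}
Let $p$ be a Nehari function, let $0<k\le1$, and suppose that
\begin{equation}\label{eq:k}
|\Sc f|+e^{2\sigma}|K|\le 2k\,p(|z|)\,,\qquad z\in\D\,.
\end{equation}
\par $(i)$ If $k<1$, then $\wf$ extends to a quasiconformal homeomorphism of $\overline{\R^3}$ with linear dilatation at most $1+C\sqrt k/(1-k)^2$ almost everywhere, where $C$ is an absolute constant.
\par $(ii)$ If $k=1$ and $p(x)\not\equiv(1-x^2)^{-2}$, then $\wf$ extends to a quasiconformal homeomorphism of $\overline{\R^3}$ if and only if it is not extremal. In particular, it does so unless the surface lies in a plane or a catenoid.
\end{thm}

A quasiconformal extension was found in \cite{CDO3} for $p(x)=(1-x^2)^{-2}$ and $k<1$, and homeomorphic extensions for more general metrics in \cite{Ch}. The bound in $(i)$ is independent of $p$; we do not claim that it is sharp. Part $(ii)$ is a spatial counterpart of a theorem of Gehring and Pommerenke \cite{GP}, and we will see that it fails for the excluded function.

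Section 2 contains the basic identity. Theorem \ref{thm:main} and its corollary are proved in Section 3, Theorem \ref{thm:qc} in Section 4, and Theorem \ref{thm:sharp} in Section 5.

\section{A Riccati identity along curves}

The proofs in \cite{CDO2} and \cite{Ch} use the theorem of Chuaqui and Gevirtz \cite{CG} on Ahlfors' Schwarzian for curves, which sees only a real part of $\Sc f$. We will rotate before taking real parts, an old device in complex oscillation theory (see \cite{Hi}). It will be applied to the logarithmic derivative of $|\wf-a|^2e^{-\sigma}$. This function is the reciprocal of the conformal factor of the surface inverted at $a$, and it also underlies the convexity arguments of \cite{CDO2}, \cite{CDO3} and \cite{Ch}.

Write $X=\wf$ and $N=e^{-2\sigma}X_x\times X_y$, and extend the inner product of $\R^3$ bilinearly to complex vectors. Then $X_{z\bar z}=0$, $\langle X_z,X_z\rangle=0$ and $\langle X_z,X_{\bar z}\rangle=\frac12e^{2\sigma}$. With $\kappa=e^{-\sigma}\langle X_{zz},N\rangle$, the equations of Gauss and Weingarten are
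\begin{equation}\label{eq:GW}
\begin{gathered}
X_{zz}=2\sigma_zX_z+e^\sigma\kappa N\,,\qquad N_z=-2e^{-\sigma}\kappa X_{\bar z}\,,\\
\sigma_{z\bar z}=|\kappa|^2=\tfrac14e^{2\sigma}|K|\,.
\end{gathered}
\end{equation}
Fix $a\in\overline{\R^3}$. Where $X\ne a$, define
\[
\ell=\frac{2\langle X-a,X_z\rangle}{|X-a|^2}\,,\qquad
\nu=\frac{e^\sigma\langle X-a,N\rangle}{|X-a|^2}\,,\qquad
W=\ell-\sigma_z+v\,,
\]
with $\ell=\nu=0$ if $a=\infty$. We abbreviate $B=\frac12\Sc f-v_z+v^2$.

\begin{lem}\label{lem:W}
Where $X\ne a$,
\begin{gather*}
W_z=-W^2+2vW-B+2\kappa\nu\,,\qquad W_{\bar z}=v_{\bar z}+\nu^2-|\kappa|^2\,,\\
\nu_z=(v-W)\nu-\kappa\bar\ell\,.
\end{gather*}
\end{lem}

\begin{proof}
Resolving $X-a$ along $X_x$, $X_y$ and $N$ gives $|\ell|^2+\nu^2=e^{2\sigma}/|X-a|^2$. From this and \eqref{eq:GW},
\[
\ell_z=2\sigma_z\ell+2\kappa\nu-\ell^2\,,\qquad \ell_{\bar z}=\nu^2\,,\qquad \nu_z=(\sigma_z-\ell)\nu-\kappa\bar\ell\,.
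\]
These relations are trivially true for $a=\infty$. The first can be written
\[
(\ell-\sigma_z)_z=-(\ell-\sigma_z)^2-\tfrac12\Sc f+2\kappa\nu\,.
\]
Now substitute $\ell-\sigma_z=W-v$.
\end{proof}

Along a geodesic, and for any coefficient function $\lambda$, set
\begin{equation}\label{eq:Q}
\begin{aligned}
\xi&=\re\{e^{-i\beta}W\dot z\}\,,\\
Q_\lambda&=\re\bigl\{e^{-i\beta}(B\dot z^2-v_{\bar z}|\dot z|^2)\bigr\}+2\lambda(\beta)|\kappa\dot z|^2\,.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:ric}
Along a geodesic, wherever $X\ne a$,
\begin{equation}\label{eq:ric}
\dot\xi+\xi^2\sec\beta+Q_\Lambda
=\sec\beta\,\Bigl[\bigl(\im\{W\dot z\}\bigr)^2+\bigl|\kappa\dot z+\nu e^{i\beta}\,\overline{\dot z}\cos\beta\bigr|^2\Bigr]\,.
\end{equation}
If $X(z(t_0))=a$, then $\xi=(t-t_0)^{-1}\cos\beta+O(1)$ as $t\to t_0$.
\end{lem}

\begin{proof}
Let $Z=e^{-i\beta}W\dot z$. When we differentiate using Lemma \ref{lem:W}, the terms linear in $W$ cancel by \eqref{eq:geo}, and there remains
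\[
\dot Z=-e^{i\beta}Z^2+e^{-i\beta}\bigl[(2\kappa\nu-B)\dot z^2+(v_{\bar z}+\nu^2-|\kappa|^2)|\dot z|^2\bigr]\,.
\]
Take real parts and use the algebraic identities
\[
-\re\{e^{i\beta}Z^2\}=\sec\beta\,\bigl[(\im\{e^{i\beta}Z\})^2-(\re Z)^2\bigr]
\]
and
\begin{multline*}
2\nu\re\{e^{-i\beta}\kappa\dot z^2\}+(\nu^2-|\kappa|^2)|\dot z|^2\cos\beta\\
=\sec\beta\,\bigl|\kappa\dot z+\nu e^{i\beta}\,\overline{\dot z}\cos\beta\bigr|^2-2\Lambda(\beta)|\kappa\dot z|^2\,.
\end{multline*}
This gives \eqref{eq:ric}. Near $t_0$ we have $X-a=(t-t_0)\dot X+O((t-t_0)^2)$, and $2\langle\dot X,X_z\rangle\dot z=|\dot X|^2$. Moreover $\dot X\neq0$, because a nonconstant solution of \eqref{eq:geo} has $\dot z\ne0$. Hence $\ell\dot z=(t-t_0)^{-1}+O(1)$, which proves the last assertion.
\end{proof}

\section{Univalence and geodesics: Proofs of Theorem 1 and Corollary 1}

\begin{proof}[Proof of Theorem \ref{thm:main}]
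Suppose that $X$ takes a value $a$ at two distinct points. Join them by a geodesic arc, starting at $t=0$, on which \eqref{eq:SL} has a positive solution $u$. Let $t_1$ be the first positive time at which $X=a$. The function $\xi_0=(\dot u/u)\cos\beta$ is bounded and satisfies $\dot\xi_0+\xi_0^2\sec\beta+P|\dot z|^2=0$. By \eqref{eq:main} we have $Q_\Lambda\le P|\dot z|^2$, so Lemma \ref{lem:ric} gives
\begin{equation}\label{eq:comp}
\frac{d}{dt}(\xi-\xi_0)\ge-\sec\beta\,(\xi+\xi_0)(\xi-\xi_0)\,,\qquad 0<t<t_1\,.
\end{equation}
The difference $\xi-\xi_0$ tends to $+\infty$ as $t\to0^+$, and by \eqref{eq:comp} it stays positive. But it tends to $-\infty$ as $t\to t_1^-$, a contradiction.
\end{proof}

\noindent{\bf Remark.} The proof applies to conformal minimal immersions into any $\R^n$. One takes for $\kappa$ and $\nu$ the normal components of $e^{-\sigma}X_{zz}$ and $e^\sigma(X-a)/|X-a|^2$, and reads $\kappa\nu$ as $\langle\kappa,\nu\rangle$. The formula for $\nu_z$ has not been used.

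\medskip

Theorem B is the case $v=\rho_z$, $\beta=0$, $P=\pi^2e^{2\rho}/D^2$, for then \eqref{eq:geo} is the geodesic equation of the metric. To recover Theorem A, write
\[
m(x)=(1-x^2)^2p(x)\,,
\]
and let $u_0$ be the even solution of $u''+pu=0$ with $u_0(0)=1$. It is positive, since its zeros would occur in pairs. Take
\begin{equation}\label{eq:hyp}
v=\frac{\bar z}{1-|z|^2}\,,\qquad\beta=0\,,\qquad P=\frac{m(|z|)-1}{(1-|z|^2)^2}\,.
\end{equation}
Then \eqref{eq:main} is the hypothesis of Theorem A, and the geodesics are those of $|dz|/(1-|z|^2)$. If $t$ is hyperbolic arclength on a complete geodesic, measured from the point nearest the origin, then $|z(t)|\ge\tanh|t|$. Hence $P|\dot z|^2\le m(\tanh t)-1$, which is Nehari's observation. The equation
\begin{equation}\label{eq:major}
\ddot u+\bigl(m(\tanh t)-1\bigr)u=0
\end{equation}
has the positive solution $u_*(t)=u_0(\tanh t)\cosh t$. By Sturm's comparison theorem, the triple \eqref{eq:hyp} is admissible.

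When there is no metric, geodesics cannot be found by minimizing length. The next lemma finds them by a degree argument.

\begin{lem}\label{lem:join}
Let $\Omega=\{\psi<1\}$, where $\psi=x^2+y^2/\delta^2$ and $\delta>0$. Suppose that
\begin{equation}\label{eq:convex}
\im\{\ddot z/\dot z+2v\dot z\}>\dot\beta
\end{equation}
along each ellipse $z(t)=r(\cos t+i\delta\sin t)$, $0<r<1$. Then $(v,\beta,0)$ is admissible.
\end{lem}

\begin{proof}
After division by $\dot z$, the real part of \eqref{eq:geo} serves only to fix the parametrization. We may therefore use Euclidean arclength, and regard the geodesics as the curves of curvature $\dot\beta-2\im\{v\dot z\}$. They are the trajectories of a $C^1$ vector field on $\Omega\times\partial\D$, and they may be traversed in either direction.

By \eqref{eq:convex}, a geodesic tangent to one of the ellipses, and oriented like it, has smaller curvature than the ellipse. Thus along geodesics $\ddot\psi>0$ wherever $\dot\psi=0$; at the origin this is obvious. Fix two points $z_1,z_2$ in $\{\psi<r^2\}$, with $r<1$. By compactness there is an $M>0$ such that $\ddot\psi+M\dot\psi^2$ has a positive lower bound on $\{\psi\le r^2\}\times\partial\D$. The same is then true of the second derivative of $e^{M\psi}$. Consequently the geodesic $z_\zeta$ that leaves $z_1$ in the direction $\zeta\in\partial\D$ reaches $\{\psi=r^2\}$ at a finite first time $\tau(\zeta)$, and does so with $\dot\psi>0$. In particular $\tau$ is continuous.

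The map $\zeta\mapsto\dot z_\zeta(\tau(\zeta))$ is homotopic to the identity of $\partial\D$, and its value makes an acute angle with the outer normal at the exit point. So the exit point winds once around the ellipse. The continuous map $s\zeta\mapsto z_\zeta(s\tau(\zeta))$ of $\overline\D$ must therefore take the value $z_2$. Finally, $u=1$ solves \eqref{eq:SL}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\beta=\arg c$ and $P=0$. In the disk, \eqref{eq:convex} reads $1+2\re\{zv\}>0$. This holds for $v=c\bar z/(1-|z|^2)$, and with that choice \eqref{eq:main} is \eqref{eq:c1}.

Next take $v=\sigma_z+c\bar z/(1-|z|^2)$, and put $Y=2(1-|z|^2)z\sigma_z+(c-1)|z|^2$. Then
\[
|B|=\frac{|cY|}{(1-|z|^2)^2}\,,\qquad v_{\bar z}=|\kappa|^2+\frac{c}{(1-|z|^2)^2}\,,
\]
so that \eqref{eq:main} is equivalent to \eqref{eq:c2}. That condition implies $|Y|\le1$, and hence
\[
(1-|z|^2)(1+2\re\{zv\})=1+\re Y+|z|^2\re c>0\,.\qedhere
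\]
\end{proof}

\section{Orthogonal circles and quasiconformal extension: Proof of Theorem 3}

The extension will carry a family of circles orthogonal to $\D$ to a family of circles orthogonal to the surface. This construction is taken from \cite{CDO3} and \cite{Ch}, and goes back to Ahlfors and Weill \cite{AW} and Epstein \cite{Ep}. Lemma \ref{lem:W} will allow us to estimate its dilatation for all Nehari functions at once. We need two theorems on quasiconformal mappings, due to V\"ais\"al\"a \cite{Va} and Gehring \cite{Ge} respectively.

\begin{thmc}
Let $V\subset\overline{\R^3}$ be a domain and $T$ a relatively closed subset of zero two-dimensional Hausdorff measure. Every quasiconformal embedding of $V\setminus T$ in $\overline{\R^3}$ extends to a quasiconformal embedding of $V$.
\end{thmc}

\begin{thmd}
A quasiconformal embedding in $\overline{\R^3}$ of a neighborhood of a closed ball agrees on the ball with a quasiconformal homeomorphism of $\overline{\R^3}$.
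\end{thmd}

We begin with a gradient estimate that does not depend on $p$.

\begin{lem}\label{lem:grad}
Under the hypothesis of Theorem A, $|\sigma_z|\le512/(1-|z|)$.
\end{lem}

\begin{proof}
Since $u''+pu=0$ has a positive solution, $\int p\phi^2\le\int\phi'^2$ for Lipschitz functions $\phi$ vanishing at $\pm1$. With $\phi=1-x^2$ this gives $\int_{-1}^1m\le8/3$. By monotonicity $m(1/2)\le8/3$, and the integral of $m(|z|)$ over any chord of $\D$ is at most $8/3$. Let $d=1-|z_0|$, and let $I$ be a segment from $z_0$ of length at most $d/2$. Using the chord estimate if $d\ge1/3$, and the bound for $m(1/2)$ otherwise, we get $\int_Im(|z|)\,|dz|\le8d$. Hence $\int_Ip(|z|)\,|dz|\le32/d$.

The function $\chi=-1/\sigma_z$ never vanishes, and where it is finite
\[
|d\chi-dz|=|\chi|^2\,\bigl|\tfrac12\Sc f\,dz+|\kappa|^2d\bar z\bigr|\le|\chi|^2p(|z|)\,|dz|\,.
\]
Suppose that $|\chi(z_0)|=\varepsilon<d/512$. Along a radius of the disk $|z-z_0|\le2\varepsilon$, for as long as $|\chi|\le4\varepsilon$, we have
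\[
|\chi(z)-\chi(z_0)-(z-z_0)|\le512\,\varepsilon^2/d<\varepsilon\,.
\]
This in turn gives $|\chi|<4\varepsilon$, so the estimate holds in the whole disk. On the boundary circle $|\chi-(z-z_0)|<|z-z_0|$. Thus $\chi$ has winding number one there and must vanish inside, which is impossible.
\end{proof}

Call a Nehari function $\widehat p$ \emph{complete} if its even solution $u_0$ satisfies $\int_0^1u_0^{-2}=\infty$. We use two facts from \cite{CO}, recalled in \cite[Section 5]{CDO2}. Every Nehari function becomes a complete Nehari function on multiplication by a suitable constant $\ge1$. For a complete one,
\[
\widehat p(r)\le A(r):=\eta(r)^2+\eta(r)/r\,,\qquad\text{where }\eta=-u_0'/u_0\,.
\]
Fix a complete $\widehat p$. As $u_0$ is concave, $0\le\eta(r)\le1/(1-r)$ and $u_0(r)\to0$ as $r\to1$. For the rest of this section take $\beta=0$ and
\[
v=-2\,\partial_z\log u_0(|z|)=\eta(|z|)\,\bar z/|z|\,.
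\]
This function is of class $C^1$, and by Lemma \ref{lem:join} any two points of $\D$ are joined by a geodesic. From $\eta'=\eta^2+\widehat p$ we find $v_{\bar z}=\frac12(A+\widehat p)$ and $|v_z-v^2|=\frac12(A-\widehat p)$, so that
\begin{equation}\label{eq:gap}
v_{\bar z}-|v_z-v^2|=\widehat p(|z|)\,.
\end{equation}

For fixed $z$, the map $a\mapsto(W,\nu)\in\mathbb C\times\R$ is a M\"obius transformation, namely inversion at $X(z)$ followed by a similarity. Let $E(z,\nu)$ be the point that it sends to $(0,\nu)$. Explicitly,
\[
E(z,\nu)=X-\frac{2\re\{\ell X_{\bar z}\}+\nu e^\sigma N}{|\ell|^2+\nu^2}\,,\qquad\ell=\sigma_z-v\,.
\]
With $E(z,\infty)=X(z)$, this is a $C^1$ map of $\D\times\overline\R$ into $\overline{\R^3}$, where $\overline\R$ is the circle $\R\cup\{\infty\}$. In the coordinates $(z,1/\nu)$, its differential at $\nu=\infty$ is conformal and nonzero.

For finite $\nu$ we differentiate the relations defining $E$ and use Lemma \ref{lem:W} with $W=0$. The differential of the M\"obius transformation carries $dE$ to $(-\alpha,\gamma)$, where
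\begin{equation}\label{eq:forms}
\begin{aligned}
\alpha&=(2\kappa\nu-B)\,dz+(v_{\bar z}+\nu^2-|\kappa|^2)\,d\bar z\,,\\
\gamma&=d\nu-2\re\{(v\nu-\kappa\bar\ell)\,dz\}\,.
\end{aligned}
\end{equation}
Hence $E$ pulls the spherical metric back to a positive multiple of $|\alpha|^2+\gamma^2$. Denote by $E_0,\alpha_0,\gamma_0$ the same objects for the inclusion $X(z)=z$, for which $\sigma=\kappa=0$. By \eqref{eq:gap},
\begin{equation}\label{eq:alpha0}
|\alpha_0|\ge(\widehat p+\nu^2)\,|dz|\,.
\end{equation}

\begin{lem}\label{lem:inj}
Let $H\subset\D$ be a domain in which any two points are joined by a geodesic, and suppose that $|\Sc f|+e^{2\sigma}|K|<2\widehat p$ in $H$. Then $E$ is injective on $H\times\overline\R$. Moreover, $E_0$ is a $C^1$ diffeomorphism of $\D\times\overline\R$ onto $\overline{\R^3}\setminus\partial\D$.
\end{lem}

\begin{proof}
Clearly $E(z,\cdot)$ is injective. Suppose that $E(z_1,\nu_1)=E(z_2,\nu_2)=a$ with $z_1\ne z_2$, and form $\xi$ along a geodesic in $H$ from $z_1$ to $z_2$. By \eqref{eq:gap} we have $Q_\Lambda<0$, so $\dot\xi>-\xi^2$. The initial value of $\xi$ is $0$ or $+\infty$. Thus $\xi$ is positive at first, and it cannot return to $0$. After its initial point the geodesic therefore meets neither a zero of $W$ nor a point where $X=a$, on approaching which $\xi$ would tend to $-\infty$. But $z_2$ is a point of one of these two kinds.

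In particular $E_0$ is injective, and by \eqref{eq:alpha0} it is a local diffeomorphism. The open set $E_0(\D\times\R)$ is disjoint from $\D=E_0(\D\times\{\infty\})$, and hence from $\partial\D$. It contains $E_0(0,0)=\infty$. It also contains each $a\in\R^3\setminus\overline\D$, because $|z-a|/u_0(|z|)$ attains a minimum in $\D$, and there $W=0$.
\end{proof}

Thus $F=E\circ E_0^{-1}$ is a $C^1$ extension of $\wf$ to $\overline{\R^3}\setminus\partial\D$. Its differential is conformal and nonzero at the points of $\D$.

\begin{lem}\label{lem:dil}
Let $f$ satisfy the hypothesis of Theorem A. Suppose that at a point $z$
\[
|\Sc f|+e^{2\sigma}|K|\le2\theta^2\,\widehat p\,,\qquad(1-|z|^2)^2\,\widehat p\ge s^2\,,
\]
where $0<\theta<1$ and $s>0$. Then on the circle $E_0(\{z\}\times\overline\R)$ the differential of $F$ is nonsingular, with linear dilatation at most
\[
\Bigl(1+\frac{C_0\theta}{s}\Bigr)^2\,\frac{1+\theta}{1-\theta}\,,
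\]
where $C_0$ is an absolute constant.
\end{lem}

\begin{proof}
We may assume $\nu$ is finite. Since $2|\kappa\nu|\le\theta\nu^2+|\kappa|^2/\theta$ and $\frac12|\Sc f|+2|\kappa|^2\le\theta^2\widehat p$, we get from \eqref{eq:forms} and \eqref{eq:alpha0}
\[
|\alpha-\alpha_0|\le\bigl(\tfrac12|\Sc f|+|\kappa|^2+2|\kappa\nu|\bigr)|dz|\le\theta(\widehat p+\nu^2)|dz|\le\theta|\alpha_0|\,.
\]
By Lemma \ref{lem:grad}, $|\ell|\le513/(1-|z|)\le1026\sqrt{\widehat p}/s$. Also $|\kappa|\le\theta\sqrt{\widehat p}$, so
\[
|\gamma-\gamma_0|\le2|\kappa\ell|\,|dz|\le(C_0\theta/s)\,|\alpha_0|\,.
\]
Up to similarities, $dF$ is the linear map $(\alpha_0,\gamma_0)\mapsto(\alpha,\gamma)$. It factors into the shear $(\alpha_0,\gamma_0)\mapsto(\alpha_0,\gamma)$ and the map $(\alpha_0,\gamma)\mapsto(\alpha,\gamma)$. The shear and its inverse have norm at most $1+C_0\theta/s$, and the second map has its singular values in $[1-\theta,1+\theta]$.
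\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qc}]
$(i)$ The condition on zeros in the definition of a Nehari function is equivalent to the inequality $\int p\phi^2\le\int\phi'^2$ for test functions $\phi$. Hence the Nehari functions form a convex set, and it contains
\[
\frac{1+k}2\,p(x)+\frac{1-k}2\,(1-x^2)^{-2}\,.
\]
Let $\widehat p$ be a complete multiple of this function, with factor $\ge1$. Lemmas \ref{lem:inj} and \ref{lem:dil} apply throughout $\D$, with $\theta^2=2k/(1+k)$ and $s^2=(1-k)/2$. So $F$ is a quasiconformal embedding of $\overline{\R^3}\setminus\partial\D$, with the stated bound on its dilatation. By Theorem C it extends to a quasiconformal embedding of $\overline{\R^3}$ in itself, which is necessarily onto.

$(ii)$ An extremal lift plainly has no homeomorphic extension. Suppose that $f$ is not extremal. We have $\lim_{x\to1}m(x)<1$, for otherwise the positive solution $u_*$ of \eqref{eq:major} would be concave on $\R$, hence constant, and $m\equiv1$. Choose $\theta<1$ and $r_0<1$ with $m\le\theta^2$ on $[r_0,1)$. Take $\widehat p=(1-x^2)^{-2}$, so that $v$ is given by \eqref{eq:hyp}. Then $E_0(\{z\}\times\overline\R)$ is the circle orthogonal to the plane at $z$ and $1/\bar z$.

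Each point of $\partial\D$ lies in an open ball $V$, centered in the plane and with boundary orthogonal to $\partial\D$, so small that $H=V\cap\D\subset\{|z|>r_0\}$. The set $H$ is a hyperbolic half-plane, and $V\setminus\partial\D=E_0(H\times\overline\R)$. By Lemmas \ref{lem:inj} and \ref{lem:dil} and Theorem C, $F$ extends to a quasiconformal embedding of $V$. Thus $F$ extends continuously across $\partial\D$, and it is a quasiconformal embedding near every point of $\overline\D$.

We know that $F$ is injective on $\D$ and on $\partial\D$. To see that it is injective on $\overline\D$, let $z_0\in\D$, $\zeta\in\partial\D$ and $a=X(z_0)$. Parametrize the geodesic through $z_0$ toward $\zeta$ as in Section 3, with $z(t_0)=z_0$. The solution
\[
u_1(t)=u_*(t)\int_{t_0-1}^tu_*^{-2}
\]
of \eqref{eq:major} is positive for $t\ge t_0$, and $\int_{t_0}^\infty u_1^{-2}<\infty$. The comparison \eqref{eq:comp} gives $\xi>\dot u_1/u_1$ for $t>t_0$. In the present case $2\xi$ is the derivative of $\log(|X-a|^2/|\dot X|)$. Therefore $|\dot X|/|X-a|^2=O(u_1^{-2})$ is integrable near $t=\infty$. It follows that $1/|X-a|$ stays bounded as $t\to\infty$, and $F(\zeta)\ne a$.

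By compactness, $F$ is now a quasiconformal embedding of a neighborhood of $\overline\D$. This neighborhood contains a closed solid ellipsoid that contains $\overline\D$. After a linear change of variables, Theorem D supplies the extension.
\end{proof}

\noindent{\bf Remark.} Part $(ii)$ is false for $p(x)=(1-x^2)^{-2}$. Let $f$ be analytic with $\Sc f=(1+z)/(1-z^2)^2$. The criterion holds with strict inequality, so $f$ is not extremal. With $T_r(z)=(z+r)/(1+rz)$ we have $\Sc(f\circ T_r)\to2/(1-z^2)^2$ as $r\to1$. If $f$ had a quasiconformal extension, then the maps $f\circ T_r$, normalized by M\"obius transformations at three points of $\D$, would have uniformly quasiconformal extensions. A subsequence would converge to a homeomorphism extending a M\"obius transform of $\log\frac{1+z}{1-z}$. This is impossible, because that function identifies $1$ and $-1$.

\section{The catenoid and the best coefficient: Proof of Theorem 2}

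If $\lambda\ge\Lambda$ there is nothing to prove, so assume that $\lambda(b)<\Lambda(b)$ for some $b\in[0,\pi/2)$. We will construct a loop that zigzags along the waist of a catenoid and on which both squares in \eqref{eq:ric} vanish. The example will be a thin minimal ribbon around this loop.

The ribbon need not be parametrized over the disk, because our hypotheses are conformally invariant. Indeed, under a conformal substitution $z=\varphi(\zeta)$, replace $v$, $\beta$ and $P$ by
\[
(v\circ\varphi)\varphi'+\frac{\varphi''}{2\varphi'}\,,\qquad\beta\circ\varphi\,,\qquad(P\circ\varphi)|\varphi'|^2\,.
\]
Equations \eqref{eq:geo} and \eqref{eq:SL} are then preserved, and each term of \eqref{eq:main} is multiplied by $|\varphi'|^2$.

A \emph{strip} is a smooth regular curve $\bc(x)$ together with a smooth unit normal field $N(x)$. If it is real analytic, the solution of Bj\"orling's problem \cite{DHKW} is a conformal harmonic immersion $X$, defined near the parameter interval, with $X=\bc$ and $X_y=\mathbf n:=N\times\bc'$ on that interval. There the quantities $\sigma_z$, $\kappa$ and $\Sc f=2(\partial_x\sigma_z-|\kappa|^2-\sigma_z^2)$ are smooth functions of $N$ and of the derivatives of $\bc$ and $N$ up to order three. For instance, if $|\bc'|=1$, then \eqref{eq:GW} gives
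\begin{equation}\label{eq:strip}
\sigma_z=\tfrac i2\langle\bc'',\mathbf n\rangle\,,\qquad\kappa=-\tfrac12\langle N',\bc'-i\mathbf n\rangle\,.
\end{equation}
We use the same expressions for smooth strips. On a compact interval, a smooth strip can be approximated in any $C^j$ norm by analytic strips, keeping the values of $\bc$ at two given points. To do so, approximate $\bc$ and $N$ by polynomials, then project the second onto the normal plane of the first and normalize it. Our identities along the real axis therefore remain true for smooth strips.

Given a smooth function $\beta(x)$ with $|\beta|\le b$, put $v_0=\frac i2\beta'$. For $v=v_0(x)$ the real axis $z(t)=t$ is a geodesic, and along it
\[
Q_\lambda=\re\bigl\{e^{-i\beta}\bigl(\tfrac12\Sc f+v_0^2-v_0'\bigr)\bigr\}+2\lambda(\beta)|\kappa|^2\,.
\]
Define $\mathcal Lu=(u'\cos\beta)'+Q_\lambda u$.

\begin{lem}\label{lem:ribbon}
Let a strip and a function $\beta$ be given near $[0,L]$, with $\bc(0)=\bc(L)$ and $\kappa\ne0$. If the first Dirichlet eigenvalue of $-\mathcal L$ on $[0,L]$ is positive, then the counterexample asserted in Theorem \ref{thm:sharp} exists.
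\end{lem}

\begin{proof}
The eigenvalue is still positive on a slightly larger interval. The corresponding eigenfunction satisfies $u>0$ and $\mathcal Lu<0$ near $[0,L]$. Introduce a new parameter by $x=\varphi(t)$, $\varphi'=u(\varphi)^2$. Then $\varphi''=2u^3u'$ and $\Sc\varphi=2u^3u''$, and by the chain rule $Q_\lambda$ is replaced by
\[
Q_\lambda\varphi'^2+\tfrac12\Sc\varphi\,\cos\beta-\tfrac12\varphi''\beta'\sin\beta=u^3\mathcal Lu<0\,.
\]
After an affine change of parameter we may thus assume that $Q_\lambda<0$ on $[-1,1]$, and that $\bc$ takes the same value at two points of $(-1,1)$. By approximation we may also assume that the strip is analytic. Its Bj\"orling surface $X$ is nonplanar.

Extend $\beta$ so as to be independent of $y$, and for $M>1$ let
\[
v=v_0(x)-iMe^{i\beta(x)}y\,.
\]
On the real axis, $2B=Me^{i\beta}+\Sc f+2v_0^2-v_0'$ and $2v_{\bar z}=Me^{i\beta}+v_0'$. Hence, uniformly on $[-1,1]$,
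\[
2|B|+4\lambda(\beta)|\kappa|^2-2\re\{e^{-i\beta}v_{\bar z}\}=2Q_\lambda+O(1/M)\,.
\]
Fix $M$ so large that this is negative. The left-hand side is then negative throughout $\Omega=\{x^2+y^2/\delta^2<1\}$ for some $\delta<1/M$. This is the inequality \eqref{eq:main} with $\lambda$ in place of $\Lambda$ and $P=0$.

It remains to check admissibility. Along the ellipses of Lemma \ref{lem:join} we have $\im\{\ddot z/\dot z\}\ge\delta$ and $2\im\{v_0\dot z\}=\dot\beta$, while
\[
2\im\{(v-v_0)\dot z\}=2Mr^2\delta\sin t\,(\cos\beta\sin t+\delta\sin\beta\cos t)\ge-M\delta^2>-\delta\,.
\]
So \eqref{eq:convex} holds. Since $X$ is not univalent in $\Omega$, a conformal map of $\D$ onto $\Omega$ produces the counterexample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For a given function $\beta(x)$, consider the following system for a point $\bc\ne0$ and a positively oriented orthonormal frame $(e_1,e_2,N)$:
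\begin{equation}\label{eq:system}
\begin{aligned}
\bc'&=\cos\beta\;e_1+\sin\beta\;e_2\,,&\qquad e_1'&=\omega e_2-2\nu\cos\beta\;N\,,\\
N'&=2\nu\cos\beta\;e_1\,,& e_2'&=-\omega e_1\,,
\end{aligned}
\end{equation}
where
\[
\nu=\frac{\langle\bc,N\rangle}{|\bc|^2}\,,\qquad\omega=\frac{2\langle\bc,\ \sin\beta\;e_1-\cos\beta\;e_2\rangle}{|\bc|^2}\,.
\]
A solution is a strip of unit speed, with $\bc'-i\mathbf n=e^{i\beta}(e_1-ie_2)$. Take $a=0$ and $U=|\bc|$. From \eqref{eq:strip} and the definition of $\ell$,
\[
\kappa=-\nu e^{i\beta}\cos\beta\,,\qquad\sigma_z=\tfrac i2(\beta'+\omega)\,,\qquad\ell=U'/U+\tfrac i2\omega\,.
\]
Thus $W=\ell-\sigma_z+v_0=U'/U$ is real, and the right-hand side of \eqref{eq:ric} vanishes. That identity becomes $(U'\cos\beta)'+Q_\Lambda U=0$, or
\begin{equation}\label{eq:LU}
\mathcal LU=-GU\,,\qquad G=2\bigl(\Lambda(\beta)-\lambda(\beta)\bigr)\nu^2\cos^2\beta\,.
\end{equation}

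On an interval where $\beta=0$, differentiation shows that $\nu$ and $\omega$ are constant. If $\nu\neq0$ the curve is therefore a circular arc. Its curvature vector is $-2\bc^\perp/|\bc|^2$, where $\bc^\perp$ is the component of $\bc$ normal to $\bc'$, and this says that the circle passes through the origin. Keeping $\nu$ and $\omega$ constant, we continue the strip smoothly through that point. One such solution is the waist of a catenoid,
\begin{equation}\label{eq:waist}
\bc=(\sin x,\,0,\,1-\cos x)\,,\qquad N=(\sin x,\,0,\,-\cos x)\,,
\end{equation}
for which $\nu=\frac12$ and $\omega=0$.

Let $\varepsilon>0$ be small, and let $J=[\varepsilon,\ \varepsilon+(2\pi-2\varepsilon)\sec b]$. Divide $J$ into $2j$ equal parts. Choose a smooth function $\beta_j$, supported in the interior of $J$ and with $|\beta_j|\le b$, that equals $b$ and $-b$ alternately on these parts, outside a set of measure at most $1/j$. Solve \eqref{eq:system} with $\beta=\beta_j$, following \eqref{eq:waist} for $x\le\varepsilon$.

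The right-hand side of \eqref{eq:system} is linear in $(\cos\beta,\sin\beta)$, and $(\cos\beta_j,\sin\beta_j)$ converges weakly on $J$ to $(\cos b,0)$. The limiting system is solved by the part $[\varepsilon,2\pi-\varepsilon]$ of \eqref{eq:waist}, traversed with speed $\cos b$, and this arc avoids the origin. By the Arzel\`a--Ascoli theorem and uniqueness for the limiting system, our solutions exist on $J$ for large $j$ and converge uniformly to this one. Beyond $J$ the curve therefore follows a circle of radius close to $1$, and reaches the origin after a length close to $\varepsilon$.

Fixing a large $j=j(\varepsilon)$, we obtain a smooth strip near an interval $[0,L]$, with $\bc(0)=\bc(L)=0$ and
\[
6\le L\le7\sec b\,,\qquad\tfrac14\le\nu\le1\,,\qquad\tfrac12d(x)\cos b\le U(x)\le d(x)\,,
\]
where $d(x)=\min\{x,L-x\}$. The lower bound for $U$ comes from the fact that the chord of a circular arc no longer than a semicircle is at least $2/\pi$ times its length. Moreover $|\beta|=b$ outside a set $T\subset[0,L]$ of measure at most $3\varepsilon$. Since $\lambda$ is even and continuous, $|G|\le C$ on $[0,L]$ and $G\ge1/C$ off $T$. Here and below, $C$ denotes positive constants independent of $\varepsilon$.

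Let $u$ be the first Dirichlet eigenfunction of $-\mathcal L$ on $[0,L]$. As $U$ has simple zeros at the endpoints, $\phi=u/U$ belongs to $C^1[0,L]$. Put $I=\int_0^LU^2(\phi^2+\phi'^2)$. By \eqref{eq:LU} and an integration by parts,
\begin{equation}\label{eq:form}
-\int_0^Lu\,\mathcal Lu=\int_0^LU^2\bigl(\phi'^2\cos\beta+G\phi^2\bigr)\ge\frac IC-C\varepsilon\max(U\phi)^2\,.
\end{equation}
If $x\le L/2\le x_1\le3L/4$, then $d(x)\le2d$ on $[x,x_1]$, and so
\[
d(x)|\phi(x)|\le2d(x_1)|\phi(x_1)|+2\int_0^Ld\,|\phi'|\,.
\]
Average over $x_1$, apply the Cauchy--Schwarz inequality, and argue symmetrically for $x\ge L/2$. This gives $\max(U\phi)^2\le CI$. For small $\varepsilon$ the right-hand side of \eqref{eq:form} is therefore positive, and so is the first eigenvalue. Lemma \ref{lem:ribbon} completes the proof.
\end{proof}

\end{document}
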